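\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\leqg}{\leq_g}
\newcommand{\fasc}{\operatorname{fasc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\outdeg}{\operatorname{outdeg}}
\newcommand{\FI}{F_{\mathcal I}}
\newcommand{\FM}{F_{\mathcal M}}
\newcommand{\FC}{F_{\mathcal C}}

\title{A Short Proof of Tutte's Equation for Greedy Tamari Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Biane and Fang recently proved that greedy Tamari intervals, counted by the ascents of their upper path, have the same generating function as bipartite planar maps, counted by face degrees. We give a short proof of their theorem. We describe the greedy order by a condition on bracket vectors, delete the first up step of both paths, and obtain Tutte's equation by induction on the first ascent. The induction also yields a recursive bijection with maps. The same argument applies to greedy $m$-Tamari intervals for every $m$, where it proves the conjecture of Bousquet-M\'elou and Chapoton on planar constellations, together with its refinement by Biane and Fang.
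\end{abstract}

\maketitle

\section{Introduction}

Chapoton \cite{Cha06} discovered that the Tamari lattice has as many intervals as there are planar triangulations of the corresponding size, and Bernardi and Bonichon \cite{BB09} explained this by a bijection. A similar coincidence occurs for the greedy $m$-Tamari poset of Dermenjian \cite{Der23}. Bousquet-M\'elou and Chapoton \cite{BMC24} counted its intervals, using the final descent of the upper path as a catalytic parameter, and obtained the number of planar $(m+1)$-constellations \cite{BMS00}. They conjectured that the ascents of the upper path are moreover distributed like the degrees of the white faces, with the first ascent playing the role of the outer face \cite[Conjecture~6.1]{BMC24}.

The case $m=1$, where constellations are bipartite maps, was settled by Biane and Fang \cite[Theorem~3.21]{BF26}. They showed that intervals can be decomposed in the way Tutte \cite{Tut62} decomposed maps. Their proof constructs a canonical chain in each interval, selects a midpoint tree on this chain, follows its side trees along cover relations, and then shows that exactly one cutting position satisfies four compatibility conditions. For general $m$ they stated a sharper conjecture \cite[Conjecture~4.7]{BF26}.

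Here we prove the theorem of Biane and Fang in three short steps. First, two paths are comparable exactly when each entry of the upper bracket vector already occurs, weakly earlier, in the lower one (Proposition~\ref{prop:criterion}). Second, this criterion allows us to delete the first up step of both paths, provided that we remember the deleted entries, which we call walls (Lemma~\ref{lem:decomp}). Third, the resulting recurrence implies Tutte's equation by a one-line induction (Proposition~\ref{prop:key}). No result of \cite{BF26} or \cite{BMC24} is used in this proof. The argument is also insensitive to $m$, so that both conjectures follow with little extra work.

Several of our tools are borrowed. Bracket vectors go back to Huang and Tamari \cite{HT72}. Our decomposition is a variant of the first-return decomposition of ordinary Tamari intervals in \cite{BMFPR11}, whose catalytic parameter is the number of contacts of the lower path. It is observed in \cite[Section~2.1]{BMC24} that this approach meets an obstacle in the greedy order, and walls are our way around it. Commutation relations between operators are a familiar tool in the enumeration of constellations, see for instance \cite{CD22}. Finally, the families of paths in Section~\ref{sec:m} were introduced in \cite{BF26}.

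Section~\ref{sec:defn} contains the definitions and the comparison criterion. In Section~\ref{sec:decomp} we prove the theorem, and then put the proof in bijective form. Section~\ref{sec:m} deals with general $m$.

\section{Greedy Tamari intervals and bipartite maps} \label{sec:defn}

\subsection{The greedy Tamari poset on Dyck paths}

We write Dyck paths as words, with $1$ for an up step and $0$ for a down step. The \emph{size} of a path is its number of up steps, and an \emph{ascent} is a maximal run of up steps. A \emph{greedy move} replaces a factor $0D$ by $D0$, where $D$ is the longest Dyck factor following this letter $0$ and is required to be non-empty. The \emph{greedy Tamari order} $\leqg$ is the reflexive and transitive closure of these moves.

A \emph{greedy Tamari interval} is a pair $I=(w,w')$ with $w\leqg w'$. If $I$ has size $n$ and the ascents of its upper path $w'$ have lengths $a_1,\dots,a_\ell$ from left to right, we put
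\[
  \fasc(I)=a_1,\qquad \wt(I)=t^n x^{a_1}p_{a_2}\cdots p_{a_\ell}.
\]
The empty interval has $\fasc(I)=0$ and weight $1$. Let $\FI$ be the sum of the weights of all greedy Tamari intervals.

\subsection{The greedy Tamari poset on bracket vectors}

A Dyck path of size $n$ is the contour of a plane tree, whose nodes we number $0,\dots,n$ in pre-order. Let $s(j)$ be the last node of the subtree rooted at $j$. Thus $s(0)=n$, and for $j\geq1$, the entry $s(j)$ counts the up steps before the down step matched with the $j$-th up step. In particular, the values $s(1),\dots,s(n)$ are the numbers of the up steps that end an ascent. We identify the path with its \emph{bracket vector} $s$. It is classical that bracket vectors are exactly the maps $s\colon[0,n]\to[0,n]$ with $s(0)=n$ and $s(j)\geq j$ that satisfy
\begin{equation} \label{eq:nest}
  i\leq j\leq s(i)\quad\Longrightarrow\quad s(j)\leq s(i).
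\end{equation}

Let $\pi$ be the parent of a node $j\geq1$. The down step that closes $j$ is followed by an up step exactly when $j$ has a later sibling, that is, when $s(j)<s(\pi)$. The longest Dyck factor $D$ after this down step then runs through the subtrees of all later siblings of $j$, so its last up step has number $s(\pi)$. Moving the down step past $D$ preserves the matching of steps. Hence \emph{a greedy move replaces one entry $s(j)<s(\pi)$ by $s(\pi)$, and changes nothing else}.

\begin{prop} \label{prop:criterion}
  For bracket vectors $s,s'$ of size $n$, we have $s\leqg s'$ if and only if
  \begin{equation} \label{eq:criterion}
    s'(j)\in\{s(0),s(1),\dots,s(j)\}\qquad\text{for all } j.
  \end{equation}
\end{prop}
\begin{proof}
  A move replaces an entry by an earlier one, so it enlarges none of the sets $\{s(0),\dots,s(j)\}$. The condition is therefore necessary.

  Conversely, \eqref{eq:nest} and \eqref{eq:criterion} give $s(j)\leq s'(j)$ for all $j$, and we use induction on $\sum_j(s'(j)-s(j))$. Suppose that $s\neq s'$. Among the nodes with $s(j)<s'(j)$, choose the one for which $(s(j),j)$ is lexicographically smallest, and let $\pi$ be its parent in $s$. If $s(\pi)=s(j)$, then $s'(\pi)=s(\pi)\geq j$ by minimality, and \eqref{eq:nest} gives $s'(j)\leq s'(\pi)=s(j)$, a contradiction. So there is a move at $j$, which produces a vector $\bar s$.

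  It remains to check \eqref{eq:criterion} for $(\bar s,s')$. Since only the entry at $j$ has changed, the condition can fail only at an index $i$ with $s'(i)=s(j)$. Such an index differs from $j$, and the minimality of $s(j)$ excludes $s(i)<s'(i)$. Hence $s'(i)=s(i)=\bar s(i)$, and the condition holds at $i$ too.
\end{proof}

\subsection{Bipartite planar maps and Tutte's equation}

For a rooted bipartite planar map $M$ with $n$ edges, let $\outdeg(M)$ be half the degree of the outer face. The weight of $M$ is $t^nx^{\outdeg(M)}$, multiplied by $p_j$ for each inner face of degree $2j$. Let $\FM$ be the sum of these weights, where the map with no edge contributes $1$.

Deleting the root edge of a non-empty map leaves either an ordered pair of maps, or a single map $M$ together with the half-degree $j\in[1,\outdeg(M)]$ of the inner face that has disappeared. This is Tutte's decomposition \cite{Tut62}. It is bijective, and shows that $\FM$ satisfies
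\begin{equation} \label{eq:tutte}
  F=1+xtF^2+xt\,\Omega F,\qquad\text{where}\quad \Omega x^i=\sum_{j=1}^{i}p_jx^{i-j},
\end{equation}
and $\Omega$ is extended linearly, treating all other variables as scalars. This equation has only one solution among power series in $t$ with polynomial coefficients, since it determines each coefficient from the preceding ones.

\section{Recursive decomposition of greedy Tamari intervals} \label{sec:decomp}

\subsection{Walled intervals and their decomposition}

Condition \eqref{eq:criterion} does not survive the deletion of node $1$, because later entries of $s'$ may rely on the value $s(1)$. We therefore keep a set of values that remain available.

\begin{defn}
  A \emph{walled interval} of size $n\geq0$ is a triple $J=(s,s',W)$, where $s,s'$ are bracket vectors of size $n$ and $W\subseteq[0,n]$ is a set of \emph{walls} containing $n$, such that for all $j\in[1,n]$:
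  \begin{itemize}
  \item[(W1)] $s(j)\leq c$ for every wall $c\geq j$;
  \item[(W2)] $s'(j)\in W\cup\{s(1),\dots,s(j)\}$.
  \end{itemize}
  Its \emph{height} is $\hgt(J)=|W|-1$, and its ascents are those of $s'$. It is \emph{proper} if $0\notin W$.
\end{defn}

Condition (W1) says that each wall is at a contact of the lower path with the axis. By Proposition~\ref{prop:criterion}, the walled intervals of height $0$ are the greedy Tamari intervals. A wall at $0$ plays no role in (W1) and (W2). Hence each walled interval of positive size comes from a unique proper one, by either adding a wall at $0$ or not.

A \emph{tail} $B$ is either a proper walled interval, with set of walls $W_B$, or the symbol $*$, to which we assign size $0$, empty paths and $W_*=\varnothing$. Take a walled interval $A$ of size $q-1$ with set of walls $W_A$, a tail $B$ of size $n-q$, and $\delta\in\{0,1\}$, such that
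\begin{equation} \label{eq:admissible}
  \hgt(A)+|W_B|-\delta\geq0.
\end{equation}
We build a triple $\Lambda(A,B,\delta)=(s,s',W)$ of size $n$ as follows. On $[2,q]$, the vectors $s,s'$ are those of $A$, with indices and values shifted by $1$. On $[q+1,n]$ they are those of $B$, shifted by $q$. Finally, with $V=(W_A+1)\cup(W_B+q)$, we put
\[
  s(1)=\min V,\qquad s'(1)=q,\qquad
  W=\begin{cases} V&\text{if }\delta=0,\\ V\setminus\{\min V\}&\text{if }\delta=1.\end{cases}
\]

\begin{lemma} \label{lem:decomp}
  The map $\Lambda$ is a bijection from the triples satisfying \eqref{eq:admissible} to the proper walled intervals. The height of $\Lambda(A,B,\delta)$ is the left-hand side of \eqref{eq:admissible}. Its upper path is $1w'_A0w'_B$, where $w'_A$ and $w'_B$ are the upper paths of $A$ and $B$.
\end{lemma}
\begin{proof}
  The claims on the height and the upper path are immediate, and \eqref{eq:admissible} ensures that $n=\max V$ stays in $W$. All elements of $V$ are positive and satisfy (W1). Applied to $s(1)\in V$, this shows that $s$ is a bracket vector. Since $V=W\cup\{s(1)\}$, condition (W2) reads
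  \begin{equation} \label{eq:V}
    s'(j)\in V\cup\{s(i):2\leq i\leq j\}.
  \end{equation}
  It holds for $j=1$ because $q\in V$, and it is inherited from $A$ or $B$ for $j>1$.

  Conversely, let $(s,s',W)$ be proper. We are forced to take $V=W\cup\{s(1)\}$ and $q=s'(1)$, with $\delta=0$ if $s(1)\in W$ and $\delta=1$ otherwise. Since all walls are positive, (W1) gives $s(1)=\min V$. By \eqref{eq:nest}, the value $s(1)$ satisfies (W1) as the walls do, and (W2) gives $q\in V$. Hence both $s$ and $s'$ map each of the ranges $[2,q]$ and $[q+1,n]$ into itself. Condition \eqref{eq:V} then splits into (W2) on $[2,q]$ with walls $V\cap[1,q]$, and (W2) on $[q+1,n]$ with walls $V\cap[q+1,n]$. Shifting back gives $A$ and $B$, with $B=*$ if $q=n$, and \eqref{eq:admissible} holds because $W\neq\varnothing$.
\end{proof}

For example, omitting the entry at $0$, the interval $11010010\leqg11100100$ has $s=(3,2,3,4)$ and $s'=(4,3,3,4)$. It equals $\Lambda(A,*,1)$, where $A$ has vectors $(1,2,3)$ and $(2,2,3)$ and walls $\{2,3\}$. These two vectors are not comparable, so the wall at $2$ is needed.

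\subsection{The functional equation}

Give a walled interval $J$ of size $n$, with ascents of lengths $a_1,\dots,a_\ell$, the weight $t^nu^{\hgt(J)}p_{a_2}\cdots p_{a_\ell}$. Let $H_k$ be the total weight of those with $a_1=k$, and $G_k$ that of the proper ones among them. These are power series in $t$ with polynomial coefficients, divisible by $t^k$. We write $g(0)$ for the value of a series $g$ at $u=0$. Then $f_k:=H_k(0)$ is the coefficient of $x^k$ in $\FI$, and the choice of a wall at $0$ gives
\begin{equation} \label{eq:HG}
  H_0=1,\qquad H_k=(1+u)G_k\quad(k\geq1).
\end{equation}

In Lemma~\ref{lem:decomp}, the first ascent of $A$ grows by one, and all other ascents of $A$ and $B$ are kept. The tail thus contributes a factor $C=1+u\sum_{j\geq1}p_jG_j$. The choice of $\delta$ contributes $1+u^{-1}$, and \eqref{eq:admissible} discards the negative power of $u$. As $C(0)=1$, we obtain
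\begin{equation} \label{eq:GH}
  G_{k+1}=tLH_k,\qquad\text{where}\quad Lg=(1+u^{-1})\,Cg-u^{-1}g(0).
\end{equation}
The operator $L$ is linear over series that do not involve $u$, and it preserves divisibility by powers of $t$, so it can be applied termwise to the infinite sums below. Substituting in its definition, and using \eqref{eq:HG}, we find
\begin{equation} \label{eq:comm}
  L1=1+\sum_{j\geq1}p_jH_j,\qquad L\bigl((1+u)g\bigr)=(1+u)Lg+g(0).
\end{equation}

\begin{prop} \label{prop:key}
  For all $k\geq0$,
  \begin{equation} \label{eq:key}
    LH_k=\sum_{i=0}^{k}f_iH_{k-i}+\sum_{j\geq1}p_jH_{k+j}.
  \end{equation}
\end{prop}
\begin{proof}
  The case $k=0$ is the first identity in \eqref{eq:comm}. The operator $T=t(1+u)L$ sends each $H_i$ to $H_{i+1}$, by \eqref{eq:HG} and \eqref{eq:GH}. Since $G_{k+1}(0)=f_{k+1}$, the second identity in \eqref{eq:comm} gives
  \[
    LH_{k+1}=(1+u)LG_{k+1}+f_{k+1}=T(LH_k)+f_{k+1}H_0.
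  \]
  Inserting \eqref{eq:key} for $k$ on the right gives \eqref{eq:key} for $k+1$.
\end{proof}

\begin{theorem}[{Biane and Fang \cite[Theorem~3.21]{BF26}}] \label{thm:main}
  We have
  \[
    \FI=1+xt\FI^2+xt\,\Omega\FI,
  \]
  and consequently $\FI=\FM$.
\end{theorem}
\begin{proof}
  We have $f_0=1$. Setting $u=0$ in \eqref{eq:GH} and \eqref{eq:key} gives
  \[
    f_{k+1}=t\sum_{i=0}^{k}f_if_{k-i}+t\sum_{j\geq1}p_jf_{k+j},
  \]
  which is the coefficient of $x^{k+1}$ in \eqref{eq:tutte}. That equation has a unique solution.
\end{proof}

\subsection{The bijective form of the proof}

Biane and Fang also obtain a recursive bijection with maps. We get one as well, by unrolling the induction above. We do not claim that the two bijections coincide.

\begin{theorem} \label{thm:bijection}
  There is an explicit bijection sending each non-empty greedy Tamari interval $J$ to one of the following:
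  \begin{enumerate}
  \item a pair $(I_1,I_2)$ of greedy Tamari intervals, with $\wt(J)=xt\wt(I_1)\wt(I_2)$;
  \item a greedy Tamari interval $I$ and an integer $j\in[1,\fasc(I)]$, with $\wt(J)=tx^{1-j}p_j\wt(I)$.
  \end{enumerate}
  Matching it with Tutte's decomposition defines recursively a weight-preserving bijection between greedy Tamari intervals and rooted bipartite planar maps.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:decomp}, a walled interval with first ascent $k$ is built from the empty one in $k$ rounds, in a unique way. Each round applies $\Lambda$ with some \emph{letter} $\lambda=(B,\delta)$, and then adds a wall at $0$ or not, according to a \emph{bit} $\eta=1$ or $0$. View $\lambda$ as a step $|W_B|-\delta$ and $\eta$ as a step $\eta$. Walled intervals are then encoded bijectively by the words $\lambda_1\eta_1\cdots\lambda_k\eta_k$ whose walk from $0$ stays non-negative, and the walk ends at the height. The only negative step is $d=(*,1)$. A letter $(B,\delta)$ with $B\neq*$ amounts to a walled interval of positive size, namely $B$ with a wall added at $0$ when $\delta=0$, whose height is the step of the letter.

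  Write the code of $J$ as $\lambda_0(\eta_1\lambda_1)\cdots(\eta_k\lambda_k)0$. Call a pair $\eta_i\lambda_i$ \emph{blocked} if it equals $1d$ and starts at height $0$. Swapping $\eta_i\lambda_i$ into $\lambda_i\eta_i$ keeps the walk non-negative exactly when the pair is not blocked, while the reverse swap always does. Let $z_i=\lambda_{i+1}\eta_{i+1}\cdots\lambda_k\eta_k$.
  \begin{itemize}
  \item If the last blocked pair has index $i$, let $I_1$ and $I_2$ have codes $\lambda_0\eta_1\cdots\lambda_{i-1}0$ and $z_i$.
  \item If no pair is blocked and $\lambda_0=(*,0)$, let $I_1$ be empty and let $I_2$ have code $z_0$.
  \item Otherwise no pair is blocked and $\lambda_0$ amounts to a walled interval with some first ascent $j\geq1$. Its code followed by $z_0$ is the code of $I$.
  \end{itemize}
  Each case is reversible. Given any $(I_1,I_2)$, swap back the pairs in the code of $I_2$, which creates no blocked pair, and append $0$. Then prefix the code of $I_1$ with its last bit replaced by $1d$, or prefix $(*,0)$ if $I_1$ is empty. Given any $(I,j)$, turn the first $j$ rounds of the code of $I$ into one letter, swap back the remaining pairs, and append $0$.

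  Finally, the weight of an interval is a product over its letters $(B,\delta)$, each contributing $xt$, a factor $t$ for each up step of $B$, and a factor $p_a$ for each ascent of $B$ of length $a$. The first two cases delete one letter with tail $*$. The third replaces the factor $xtp_j$ by $x^j$.
\end{proof}

\section{Greedy \texorpdfstring{$m$}{m}-Tamari intervals and constellations} \label{sec:m}

\subsection{Paths and planar constellations}

Fix $m\geq1$, and for $r\geq0$ let $N_r=\{r,r+m,r+2m,\dots\}$. Following \cite[Section~4]{BF26}, an \emph{$(m,r)$-path} is a Dyck path whose first ascent has length in $N_r$ and whose other ascents have lengths divisible by $m$. Equivalently, all entries of its bracket vector lie in $N_r$. By Proposition~\ref{prop:criterion}, any path above an $(m,r)$-path is again one. The $(m,0)$-paths form the \emph{greedy $m$-Tamari poset} \cite[Proposition~2.1]{BMC24}. Let $F_r$ be the generating function of intervals of $(m,r)$-paths, where an interval with $mn+r$ up steps and upper ascents $mk+r,a_2,\dots,a_\ell$ has weight $t^nx^kp_{a_2/m}\cdots p_{a_\ell/m}$.

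A \emph{planar $(m+1)$-constellation} is a rooted planar map with faces properly colored black and white, in which black faces have degree $m+1$, white faces have degree divisible by $m+1$, and the outer face is white. Its weight has a factor $t$ for each black face, $x^k$ for an outer face of degree $(m+1)k$, and $p_j$ for each inner white face of degree $(m+1)j$. The one-vertex map has weight $1$. Fang \cite[Section~4.1]{Fan16} proved that the resulting generating function satisfies
\begin{equation} \label{eq:const}
  \FC=1+xt\,(\FC+\Omega)^{m+1}(1),
\end{equation}
where $\FC$ acts by multiplication. Like \eqref{eq:tutte}, this equation has a unique solution.

\subsection{The conjectures for general \texorpdfstring{$m$}{m}}

The following statement contains \cite[Conjecture~4.7]{BF26}, where it is reported that the equation for $F_0$ was already known to Bousquet-M\'elou and Chapoton. We are not aware of an earlier written proof for $m\geq2$.

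\begin{theorem} \label{thm:m}
  For all $m\geq1$ and $r\geq0$, we have
  \[
    F_r=(F_0+\Omega)^{r+1}(1)\qquad\text{and}\qquad F_0=1+xt\,(F_0+\Omega)^{m+1}(1).
  \]
\end{theorem}
\begin{proof}
  Say that a walled interval has \emph{type $r$} if its walls and the entries of $s$ lie in $N_r$. By (W2), so do the entries of $s'$. Let $H_{r,k}$ count walled intervals of type $r$ with first ascent $mk+r$, with $u$ marking the height and with $t$ and the $p_j$ used as in $F_r$. Thus $F_r=\sum_kx^kH_{r,k}(0)$. Write $H_k=H_{0,k}$ and $f_k=H_k(0)$, let $G_k$ be the contribution of the proper walled intervals to $H_k$, and define $C$ and $L$ from these series as before. Then \eqref{eq:HG} and \eqref{eq:comm} still hold.

  A walled interval of type $r+1$ is proper, so it has the form $\Lambda(A,B,\delta)$. Since $q\in V=W\cup\{s(1)\}$, the walled interval $\Lambda(A,B,\delta)$ has type $r+1$ exactly when $A$ has type $r$ and $B$ is $*$ or has type $0$. The exponents of $t$ add up, so $H_{r+1,k}=LH_{r,k}$. Moreover, the proper walled intervals of type $0$ are exactly those of type $m$, with the exponents of $t$ and the indices $k$ shifted by one. Hence
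  \[
    H_{r,k}=L^rH_k,\qquad G_{k+1}=tH_{m,k}=tL^mH_k.
  \]
  The operator $T=t(1+u)L^m$ therefore sends $H_i$ to $H_{i+1}$, and once again
  \[
    LH_{k+1}=(1+u)LG_{k+1}+f_{k+1}=T(LH_k)+f_{k+1}H_0.
  \]
  So \eqref{eq:key} holds by the same induction. With $H=\sum_kx^kH_k$, it reads $LH=(F_0+\Omega)H$.

  Now $L$ does not involve $x$, and $F_0+\Omega$ does not involve $u$, so these operators commute. It follows that $L^rH=(F_0+\Omega)^rH$. At $u=0$ this gives $F_r=(F_0+\Omega)^rF_0$, and $F_0=(F_0+\Omega)(1)$ because $\Omega1=0$. The second equation follows from $F_0=1+xtF_m$.
\end{proof}

Comparing with \eqref{eq:const} proves \cite[Conjecture~6.1]{BMC24} for every $m$.

\begin{cor}
  For all $m\geq1$ we have $F_0=\FC$. In other words, the following two sets have the same cardinality:
  \begin{itemize}
  \item greedy $m$-Tamari intervals with $mn$ up steps, whose upper path has a first ascent of length $mk$ and, for each $j$, exactly $n_j$ other ascents of length $mj$;
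  \item planar $(m+1)$-constellations with $n$ black faces, an outer face of degree $(m+1)k$ and, for each $j$, exactly $n_j$ inner white faces of degree $(m+1)j$.
  \end{itemize}
\end{cor}

\end{document}
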